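\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{constr}[lem]{Construction}
\newtheorem{remark}[lem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\pic}{\mathfrak{pic}}
\newcommand{\Picc}{\mathfrak{Pic}}
\newcommand{\gl}{\mathfrak{gl}_1}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}

\title{The relative Brauer group of $K(1)$-local spectra\\ via unipotent descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

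\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of Mor's theorem that the Brauer group of the $K(1)$-local sphere relative to $KU_p$ is $\Z/(p-1)$ at odd primes and $\Z/8\oplus\Z/4$ at the prime two, together with the description of its generators. Only actions of discrete cyclic groups are needed. At the prime two, each generator is the fixed points of a single automorphism of a matrix algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

The Brauer group of a field is often studied one Galois extension at a time. For a cyclic extension the answer is concrete: every class it splits is obtained by taking fixed points in a matrix algebra, with the Galois action twisted by a cyclic permutation matrix. Baker, Richter and Szymik \cite{brs} carried Azumaya algebras and this construction over to ring spectra. Gepner and Lawson \cite{gl} then developed Galois descent in that setting, and showed that $\Br(KO\mid KU)\cong\Z/2$.

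In chromatic homotopy theory, Hopkins and Lurie \cite{hl} studied the $K(h)$-local Brauer group of Morava E-theory $E_h$. The complementary problem is to find the group $\Br_h^0$ of Brauer classes over the $K(h)$-local sphere that are split by $E_h$. At height one, where $E_1=KU_p$, this was solved by Mor \cite{mor}. We give a new proof of the two main theorems of that paper. Brauer groups are written additively, and $\one$ is the $K(1)$-local sphere.

\begin{introthm}[Mor]\label{thm:even}
At the prime two, $\Br_1^0\cong\Z/8\{Q_1\}\oplus\Z/4\{Q_2\}$. Moreover:
\begin{enumerate}
\item The first summand is $\Br(\one\mid KO_2)$, and basechange maps the second isomorphically onto $\Br(KO_2\mid KU_2)$. The class $KO_2\otimes 2Q_2$ is the image of the generator of $\Br(KO\mid KU)$.
\item The unit $1+\varepsilon$ of $\pi_0\one=\Z_2[\varepsilon]/(2\varepsilon,\varepsilon^2)$ lifts to a strict unit which becomes trivial over $KO_2$. For any such lift, $4Q_1$ is the cyclic algebra $(KU_2^{h(1+4\Z_2)},\chi,1+\varepsilon)$, where $\chi\colon C_2\cong\Z/2$.
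\end{enumerate}
\end{introthm}

\begin{introthm}[Mor]\label{thm:odd}
At odd primes, $\Br_1^0\cong\Z/(p-1)$. Every primitive $(p-1)$st root of unity $\omega\in\pi_0\one$ lifts to a strict unit, and for any lift and any $\chi\colon\mu_{p-1}\cong\Z/(p-1)$ the cyclic algebra $(KU_p^{h(1+p\Z_p)},\chi,\omega)$ is a generator.
\end{introthm}

A strict unit of $R$ is a map of spectra $\Z\to\gl R$. The statement in \cite{mor} names only the underlying unit $1+\varepsilon$, and refers to \cite{cy} for the existence of a lift. The cyclic algebra does depend on the lift (Remark~\ref{rem:lift}), which is why we specify one. We construct it directly, and do not compare it with the lift of \cite{cy}.

The only earlier proof we know is that of \cite{mor}. It starts from the pro\'etale descent spectral sequence of \cite{mor-descent} and its differentials. It represents classes by algebras using descent for compact generators, and it settles an extension problem using \'etale cohomology and Gabber--Huber rigidity. We need none of these, because of three observations.
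\begin{itemize}
\item A $\Z_p$-action can be replaced by one unipotent automorphism. Azumaya algebras can then be written down with no coherences to check, and $\Br(\one\mid KO_2)$ is bounded by linear algebra over $\F_2$.
\item The module $\Sigma^2KO_2$ comes from an invertible $K(1)$-local spectrum of order four. This lets us build $Q_2$ over the sphere from the start, and it splits the extension.
\item The cofibre of $\pic(KU)\to\pic(KU_2)$ has only one homotopy group that is not uniquely $2$-divisible. The bound on $\Br(KO_2\mid KU_2)$ therefore follows from the Gepner--Lawson theorem, which already appears in the statement, without computing differentials.
\end{itemize}

Several ingredients are borrowed. The invariant $\delta$ below and Corollary~\ref{cor:galois} are due to Gepner and Lawson \cite{gl}. Brauer classes attached to Picard elements of the cyclotomic and unramified towers appear in \cite{mor}, following \cite{ams} in the unramified case. Unipotent $\Z$-actions are a familiar substitute for $\Z_p$-actions; see \cite[Appendix~A]{bhls}. Lemma~\ref{lem:pic} is a variant of the computations of $\Pic(KO)$ in \cite{ms,gl,ams}, and the torsion in the $K(1)$-local Picard group is known from \cite{hms}.

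\subsection{Outline of the paper}
Section~\ref{sec:descent} contains the descent statements, and Section~\ref{sec:generators} constructs the algebras. In Section~\ref{sec:computing} we show that they generate $\Br_1^0$ and find the relations.

\subsection{Notation and conventions}
Modules, algebras and tensor products are $K(1)$-local, except over the integral spectra $KO$ and $KU$. An extension $R\to S$ of commutative algebras is \emph{descendable} if $R$ lies in the thick tensor ideal generated by $S$. Basechange is then conservative and detects dualisability \cite[\S3.3]{mathew}. Galois extensions are assumed finite and descendable, so that $\Mod_R\simeq\Mod_S^{hG}$ by \cite[Proposition~3.22]{mathew}.

Write $\Z_p^\times=\mu\times\Gamma$, where $\mu$ is the torsion subgroup and $\Gamma$ is topologically generated by $1+p$ (by $5$ if $p=2$). Let $\psi$ be the Adams operation of this generator, and put
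\[ L=KU_p^{h\mu},\qquad J=KU_p^{h\Gamma}=\fib(\psi-1\colon KU_p\to KU_p). \]
Thus $L$ is the Adams summand for odd $p$, and $L=KO_2$ for $p=2$. We write $b\in\pi_2KU$ for the Bott class, and use the following known facts.
\begin{enumerate}
\item[(K1)] We have $\one\simeq\fib(\psi-1\colon L\to L)$ and $J\otimes L\simeq KU_p$. The extensions $\one\to J$, $L\to KU_p$ and $KO\to KU$ are Galois \cite{bousfield}, \cite[\S5]{rognes}.
\item[(K2)] Let $E$ be a height one Lubin--Tate spectrum or the Adams summand, so that $\pi_*E=W(k)[v^{\pm1}]$. A dualisable $E$-module has finitely generated homotopy \cite[Proposition~10.11]{mathew}, \cite[\S2.9]{hl}. It is therefore a finite sum of shifts of $E$ and the $E/p^r$, and $\Pic(E)=\Z/|v|$ is generated by $\Sigma E$. Likewise $\Pic(KU)=\Z/2$ \cite[\S7.1]{ms}.
\item[(K3)] The homotopy fixed point spectral sequence for $KO=KU^{hC_2}$ has $E_2=\Z[b^{\pm2},\eta]/(2\eta)$, with $\eta\in H^1(C_2,\pi_2KU)$ a permanent cycle and $d_3b^2=\eta^3$. Its $E_4$-page vanishes in filtration $\geq3$ \cite[\S5.3]{rognes}.
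\item[(K4)] $\Br(KO\mid KU)\cong\Z/2$ \cite[\S7]{gl}.
\end{enumerate}

\section{Descent for Azumaya algebras}\label{sec:descent}

\subsection{Twisted modules}
An $R$-algebra $A$ is \emph{Azumaya} if it is dualisable and faithful and $A\otimes_RA^{\mathrm{op}}\to\End_R(A)$ is an equivalence. These conditions can be checked after a descendable extension. Regard $B\Picc(S)$ as the space of $S$-linear $\infty$-categories equivalent to $\Mod_S$. By Morita theory (\cite[\S4.8.5]{ha}, \cite[Corollary~2.1.3]{hl}), Morita trivial Azumaya $S$-algebras are the same as pairs $(\mathcal D,M)$, with $\mathcal D\in B\Picc(S)$ and $M$ a faithful dualisable object of $\mathcal D\simeq\Mod_S$. The correspondence is an equivalence of spaces, natural in $S$, given by $A\mapsto(\Mod_A,A)$ and $(\mathcal D,M)\mapsto\End(M)$.

Now let a discrete group $G$ act on a commutative $R$-algebra $S$. A point $\xi\in B\Picc(S)^{hG}$ is a semilinear action of $G$ on $\Mod_S$, and we call a homotopy fixed point of this action a \emph{$\xi$-module}. When $\xi$ is the basepoint, these are the equivariant $S$-modules. Taking fixed points in the correspondence above, we find that a Morita trivial Azumaya $S$-algebra with semilinear action is the same as a pair $(\xi,M)$, where $M$ is a faithful dualisable $\xi$-module. In particular, $A\mapsto\Mod_{S\otimes_RA}$ defines a homomorphism
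\[ \delta\colon\Br(R\mid S)\longrightarrow\pi_0B\Picc(S)^{hG}=\pi_{-1}\pic(S)^{hG}, \]
which is natural in $R\to S$.

\begin{defn}
We call $R\to S$ a \emph{$G$-cover} if it is descendable and $N\simeq(S\otimes_RN)^{hG}$ for every $R$-module $N$. An equivariant $S$-module $M$ \emph{descends} if $S\otimes_RM^{hG}\to M$ is an equivalence.
\end{defn}

\begin{lem}\label{lem:twisted}
Let $R\to S$ be a $G$-cover, and $M$ a faithful dualisable $\xi$-module such that $\End_S(M)$ descends. Put $A=\End_S(M)^{hG}$.
\begin{enumerate}
\item $A$ is an Azumaya $R$-algebra split by $S$, and $\delta(A)=\xi$. Every Azumaya $R$-algebra split by $S$ has this form.
\item If $\xi$ is trivial and $M$ descends, then $A$ is Morita trivial.
\end{enumerate}
\end{lem}

\begin{proof}
We have $S\otimes_RA\simeq\End_S(M)$ as equivariant algebras, so $A$ is Azumaya and $\delta(A)=\xi$. Conversely, given $A$, take the pair $(\xi,M)$ corresponding to $S\otimes_RA$. In (2) we have $M\simeq S\otimes_RM_0$, where $M_0$ is faithful and dualisable. Hence $A\simeq(S\otimes_R\End_R(M_0))^{hG}\simeq\End_R(M_0)$.
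\end{proof}

\begin{cor}\label{cor:galois}
If $R\to S$ is $G$-Galois, then $\delta$ is an isomorphism.
\end{cor}

\begin{proof}
Every equivariant module descends, so $\delta$ is injective. For any $\xi$, the $\xi$-module coinduced from $S$ is a sum of $|G|$ invertible modules. It is faithful and dualisable, so $\delta$ is surjective.
\end{proof}

\subsection{Unipotent actions}
Take $G=\Z$, with generator $\gamma$. The target of $\delta$ is then the group of coinvariants $\Pic(S)_\gamma$. If $\xi$ is the class of $S\otimes Y$ for an invertible spectrum $Y$, then a $\xi$-module is simply an $S$-module $M$ with a $\gamma$-semilinear equivalence $f\colon Y\otimes M\to M$. The generator acts on $\End_S(M)$ as conjugation by $f$.

Call an automorphism $\gamma$ of a $K(1)$-local spectrum $N$ \emph{unipotent} if the $K(1)$-local telescope $N[(\gamma-1)^{-1}]$ vanishes. Unipotence passes to cofibres of equivariant maps, and is preserved and detected by tensoring with a nonzero spectrum with trivial action. It is equivalent to local nilpotence of $\gamma-1$ on $\pi_*(N/p)$. As these groups are killed by $p^2$, it also says that each of their elements is fixed by $\gamma^q$ for some power $q$ of $p$. If each $\pi_iN$ is finitely generated over $\Z_p$, it says that $\gamma-1$ is nilpotent on each $(\pi_iN)/p$, or equivalently topologically nilpotent on each $\pi_iN$.

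\begin{lem}\label{lem:unipotent}
Let $\gamma$ be a unipotent automorphism of a commutative $R$-algebra $S$, with $R\simeq S^{h\Z}$. Then $R\to S$ is a $\Z$-cover, and every unipotent equivariant $S$-module descends.
\end{lem}

\begin{proof}
The fibre sequence $R\to S\xrightarrow{\gamma-1}S$ shows that $R\to S$ is a cover. If $M$ is unipotent, then so is the cofibre $C$ of $S\otimes_RM^{h\Z}\to M$. But $C^{h\Z}=0$, so $\gamma-1$ is invertible on $C$. Thus $C=0$.
\end{proof}

\begin{ex}\label{ex:covers}
The lemma applies to the following extensions, and to their basechanges.
\begin{enumerate}
\item The extension $\one\to L$, with $\gamma=\psi$. This follows from (K1), since $\psi$ is the identity on $(\pi_*L)/p$.
\item Let $p=2$ and $k=\bigcup_n\F_{2^{2^n}}$. Let $\one_k$ be the $K(1)$-localisation of the spherical Witt vectors of $k$ \cite[\S5.2]{ell}, and $\gamma=\varphi$ its Frobenius. We have $\pi_*(\one_k\otimes N/2)=W(k)\otimes\pi_*(N/2)$ for any $N$. On $k$, the map $\varphi-1$ is locally nilpotent and surjective, with kernel $\F_2$. Hence $\one_k$ is unipotent and $\one\simeq\one_k^{h\Z}$.
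\end{enumerate}
We write $KO_k=\one_k\otimes KO_2$ and $KU_k=\one_k\otimes KU_2$.
\end{ex}

\section{Explicit generators}\label{sec:generators}

\subsection{Cyclic algebras}
Let $R\to S$ be $G$-Galois, let $\chi\colon G\cong\Z/n$, and let $u$ be a strict unit of $R$. We view $u$ as an equivariant map $\Sigma\Z\to\pic(R)\to\pic(S)$, with trivial action on the source. The Bockstein of $\chi$ is a generator $\beta(\chi)$ of $H^2(G,\Z)=\pi_{-1}(\Sigma\Z)^{hG}$. As in \cite[\S4.2]{mor}, the \emph{cyclic algebra} $(S,\chi,u)\in\Br(R\mid S)$ is defined by
\[ \delta(S,\chi,u)=u_*\beta(\chi). \]
The proof of Corollary~\ref{cor:galois} represents it by an algebra $M_n(S)^{hG}$. This class is additive in $u$, compatible with basechange, and killed by $n$.

\subsection{Two algebras at the prime two}

\begin{constr}\label{constr:Q1}
Let $M=\bigoplus_{i=0}^7\Sigma^iKO_2$. Bott periodicity gives an equivalence $\Sigma M\simeq M$ which permutes the summands cyclically. Composing with $\psi$ gives a semilinear equivalence $f\colon\Sigma M\to M$. Conjugation by $f^8$ preserves each summand $\Sigma^{j-i}KO_2$ of $\End_{KO_2}(M)$. The homotopy groups of these summands are cyclic $\Z_2$-modules, so the action is unipotent. By Lemmas~\ref{lem:twisted} and~\ref{lem:unipotent}, we obtain
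\[ Q_1=\End_{KO_2}(M)^{h\Z}\in\Br(\one\mid KO_2),\qquad\delta(Q_1)=\Sigma KO_2. \]
\end{constr}

\begin{lem}\label{lem:X}
There is a $K(1)$-local spectrum $X$ with $KO_2\otimes X\simeq\Sigma^2KO_2$ and $X^{\otimes4}\simeq\one$.
\end{lem}

\begin{proof}
Let $X=\fib(5\psi-1\colon\Sigma^2KO_2\to\Sigma^2KO_2)$. By Lemma~\ref{lem:unipotent}, $KO_2\otimes X$ is $\Sigma^2KO_2$ with the automorphism $5\psi$. So $KO_2\otimes X^{\otimes4}$ is $\Sigma^8KO_2$ with the automorphism $5^4\psi$. Since $\psi$ acts on $\pi_{-8}KO_2$ by $5^{-4}$, a generator of $\pi_0\Sigma^8KO_2$ is fixed. It lifts to a map $\one\to X^{\otimes4}$, which becomes an equivalence over $KO_2$.
\end{proof}

\begin{constr}\label{constr:Q2}
Let $N=\bigoplus_{i=0}^3X^{\otimes i}$, and let $c\colon X\otimes N\simeq N$ permute the summands cyclically. Equip $\one_k\otimes N$ with the semilinear equivalence $\varphi\otimes c$. Conjugation by $c^4$ acts on each summand $X^{\otimes(j-i)}$ of $\End(N)$ by a unit of $\pi_0\one$. The square of such a unit is $1$ modulo $8$, so conjugation by $c^8$ is the identity on $\pi_*(\End(N)/2)$. Thus $\one_k\otimes\End(N)$ is unipotent, and we obtain
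\[ Q_2=\End_{\one_k}(\one_k\otimes N)^{h\Z}\in\Br(\one\mid\one_k),\qquad\delta(Q_2)=\one_k\otimes X. \]
\end{constr}

\begin{lem}\label{lem:Q2split}
$Q_2$ is split by $KU_2$.
\end{lem}

\begin{proof}
We have $KU_2\otimes Q_2=\End_{KU_k}(KU_k\otimes N)^{h\Z}$. Choose an equivalence $KU_2\otimes X\simeq KU_2$. This turns $KU_k\otimes N$ into the equivariant module $KU_k^{\oplus4}$ with automorphism $g\varphi$, where $g\in\mathrm{GL}_4(\Z_2)$ reduces modulo $2$ to a cyclic permutation matrix. As $g^4\equiv1$ modulo $2$, this module is unipotent. Now apply Lemma~\ref{lem:twisted}(2) to the cover $KU_2\to KU_k$.
\end{proof}

\section{Computing $\Br_1^0$}\label{sec:computing}

By definition, there is an exact sequence
\begin{equation}\label{eq:ses}
0\to\Br(\one\mid L)\to\Br_1^0\to\Br(L\mid KU_p).
\end{equation}
We first treat the left-hand term, at all primes together.

\subsection{Descent from $L$}

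\begin{lem}\label{lem:pic}
The groups $\Pic(KO_2)$ and $\Pic(KO_k)$ are cyclic of order eight, generated by the suspension of the unit.
\end{lem}

\begin{proof}
We treat $KO_k$; the same proof applies with $\F_2$ in place of $k$. Let $P$ be invertible. By (K2), after a shift $KU_k\otimes_{KO_k}P$ is free on a class $g$ of degree zero. The group $C_2$ acts on $g$ by a sign, and after a further double shift we may assume that it fixes $g$. The fixed point spectral sequence for $P$ is a module over that for $KO_k$, with
\[ E_2=E_3=W(k)[b^{\pm2},\eta]/(2\eta)\cdot g. \]
Write $d_3g=x\eta^3b^{-2}g$ with $x\in k$. Then $0=d_3d_3g=(x+x^2)\eta^6b^{-4}g$, so $x$ is $0$ or $1$. Thus one of $g$ and $b^2g$ is a $d_3$-cycle. The $E_4$-page is free on this class over the $E_4$-page for $KO_k$, so by (K3) the class is a permanent cycle. It gives a map from a shift of $KO_k$ to $P$ which becomes an equivalence over $KU_k$. Finally, $\pi_*KO_k$ has period exactly eight.
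\end{proof}

In particular, $\psi$ and $\varphi$ act trivially on these Picard groups, as $\psi$ does on $\Pic(L)=\Z/(2p-2)$ for odd $p$.

\begin{prop}\label{prop:L}
The map $\delta\colon\Br(\one\mid L)\to\Pic(L)$ is injective, and it is zero if $p$ is odd. Hence $\Br(\one\mid L)=0$ at odd primes, and $\Br(\one\mid KO_2)=\Z/8\{Q_1\}$.
\end{prop}

\begin{proof}
Let $A$ be split by $L$, with $\delta(A)=\Sigma^dL$. Then $L\otimes A=\End_L(M)$, where $\psi$ acts as conjugation by a semilinear equivalence $f\colon\Sigma^dM\to M$. Put $E=L$ if $p$ is odd and $E=KU_2$ if $p=2$. In both cases $\pi_*E=\Z_p[v^{\pm1}]$, with $|v|=2p-2$ and $\psi v\equiv v$ modulo $p$. Let $N=E\otimes_LM$, and put
\[ V=\pi_*N/(p,v-1),\qquad V'=\pi_*N^\vee/(p,v-1). \]
By (K2), these are nonzero finite-dimensional $\F_p$-vector spaces, graded by $\Z/(2p-2)$. The map $f$ and its inverse transpose $f'$ act on them by linear automorphisms of degrees $d$ and $-d$.

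Since $\pi_*E$ is a graded principal ideal domain, the K\"unneth map
\[ \pi_*N\otimes_{\pi_*E}\pi_*N^\vee\longrightarrow\pi_*(N\otimes_EN^\vee)=\pi_*(E\otimes A) \]
is injective. Now $E\otimes A$ is unipotent because $E$ is, and its homotopy groups are finitely generated. So $\psi-1$ is topologically nilpotent on the target in each degree, and hence on the source. It follows that $\psi^q=1$ on $V\otimes V'$ for some power $q$ of $p$. That is, for homogeneous $x\in V$ and $y\in V'$,
\[ f^q(x)\otimes f'^{\,q}(y)=\pm\,x\otimes y, \]
where the Koszul sign is absent if $d=0$. In particular $f^q$ preserves degrees, so $2p-2$ divides $qd$. For odd $p$ this gives $\delta(A)=0$.

Now let $p$ be arbitrary and suppose that $\delta(A)=0$, so that we may take $d=0$. Then $f^q\otimes f'^{\,q}=1$, which forces $f^q$ to act on $V$ as a scalar $\lambda\in\F_p^\times$. Dividing $f$ by the Teichm\"uller lift of $\lambda$ does not change the action on $\End_L(M)$, and makes $f^q=1$ on $V$. Then $N$ is unipotent. So is $M$, since $N$ is either $M$ or $J\otimes M$. By Lemmas~\ref{lem:unipotent} and~\ref{lem:twisted}(2), $A$ is Morita trivial.

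The last assertion follows from Construction~\ref{constr:Q1} and Lemma~\ref{lem:pic}.
\end{proof}

\subsection{Odd primes}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
By Proposition~\ref{prop:L}, $\Br_1^0$ embeds in $\Br(L\mid KU_p)\cong\pi_{-1}\pic(KU_p)^{h\mu}$. The order of $\mu$ is invertible on $\pi_t\pic(KU_p)$ for $t\geq2$. So the fibre sequence $\Sigma\gl KU_p\to\pic(KU_p)\to\Z/2$ gives an exact sequence
\[ \Pic(L)\to\Z/2\to H^2(\mu,\Z_p^\times)\to\Br(L\mid KU_p)\to H^1(\mu,\Z/2). \]
The first map is onto, as it is nonzero on $\Sigma L$.

We claim that the last map is zero. Let $\sigma$ generate $\mu$, so that $\sigma b=\omega b$ with $\omega$ primitive. In a twisted action $\xi$, the element $\sigma$ acts by $\Sigma^d\sigma_!$ for some $d$, and we must show that $d$ is even. The relation $\sigma^{p-1}=1$ gives a linear equivalence of functors $\Sigma^{d(p-1)}\simeq\mathrm{id}$, that is, a unit $ab^{d(p-1)/2}$ with $a\in\Z_p^\times$. Let $M$ be the coinduced $\xi$-module, whose homotopy is free and nonzero. It carries a $\sigma$-semilinear equivalence $f\colon\Sigma^dM\to M$ such that $f^{p-1}$ is multiplication by this unit. Since $f$ commutes with $f^{p-1}$, we get $\omega^{d(p-1)/2}=1$. So $d$ is even.

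Therefore
\[ \Br(L\mid KU_p)\cong H^2(\mu,\Z_p^\times)\cong\Z/(p-1), \]
and this group is generated by $\omega\cup\beta(\chi)$ for any primitive root $\omega$. As $p-1$ is invertible on $\tau_{\geq1}\gl\one$, the map $\omega\colon\Z/(p-1)\to\pi_0\gl\one$ lifts to $\gl\one$. So $\omega$ is strict (compare \cite{carmeli}). For any lift, the class $(J,\chi,\omega)\in\Br_1^0$ maps to $(KU_p,\chi,\omega)$, which is the generator $\omega\cup\beta(\chi)$.
\end{proof}

\subsection{Completed K-theory}

\begin{lem}\label{lem:KO}
There is an exact sequence $0\to\Br(KO\mid KU)\to\Br(KO_2\mid KU_2)\to\Z/2$. In particular, $\Br(KO_2\mid KU_2)$ has order at most four.
\end{lem}

\begin{proof}
Let $F$ be the cofibre of $\pic(KU)\to\pic(KU_2)$. By (K2) we have $\pi_0F=0$. Next, $\pi_1F=\Z_2^\times/\{\pm1\}\cong\Z_2$, with trivial action. Each higher homotopy group is $0$ or $\Z_2/\Z$, and so is uniquely $2$-divisible. Hence
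\[ \pi_0F^{hC_2}=H^1(C_2,\Z_2)=0,\qquad\pi_{-1}F^{hC_2}=H^2(C_2,\Z_2)=\Z/2. \]
The result follows from the long exact sequence, Corollary~\ref{cor:galois} and (K4).
\end{proof}

\subsection{The case $p=2$}

\begin{proof}[Proof of Theorem~\ref{thm:even}, except for (2)]
By Lemma~\ref{lem:Q2split}, the class $KO_2\otimes Q_2$ lies in $\Br(KO_2\mid KU_2)$. Its invariant for the cover $KO_2\to KO_k$ is $KO_k\otimes X=\Sigma^2KO_k$, which has order four by Lemma~\ref{lem:pic}. So Lemma~\ref{lem:KO} shows that
\[ \Br(KO_2\mid KU_2)=\Z/4\{KO_2\otimes Q_2\}, \]
and that the generator of $\Br(KO\mid KU)$ maps to $KO_2\otimes2Q_2$.

It follows that $4Q_2$ is split by $KO_2$, and by construction it is also split by $\one_k$. Compare the $\psi$-covers $\one\to KO_2$ and $\one_k\to KO_k$. By naturality, $\delta(4Q_2)\in\Pic(KO_2)$ maps to zero in $\Pic(KO_k)$. This map is an isomorphism by Lemma~\ref{lem:pic}, so $4Q_2=0$ by Proposition~\ref{prop:L}. Thus \eqref{eq:ses} is a short exact sequence split by $Q_2$, and its kernel is $\Z/8\{Q_1\}$.
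\end{proof}

It remains to identify $4Q_1$. For a spectrum $Z$ with $\Z$-action, write $\partial\colon\Sigma^{-1}Z\to Z^{h\Z}$ for the boundary map. Since $\gl\one=\tau_{\geq0}(\gl KO_2)^{h\Z}$, we have an exact sequence
\[ [\Sigma\Z,\gl KO_2]\xrightarrow{\ \partial\ }[\Z,\gl\one]\longrightarrow[\Z,\gl KO_2]. \]
On homotopy groups, $\partial$ identifies $\pi_1KO_2=\Z/2$ with the kernel $\{1,1+\varepsilon\}$ of $(\pi_0\one)^\times\to\Z_2^\times$. So the strict lifts of $1+\varepsilon$ that become trivial over $KO_2$ are exactly the maps $\partial e$, where $e\colon\Sigma\Z\to\gl KO_2$ is nonzero on $\pi_1$. Such an $e$ exists: real lines under tensor product give a map $\Sigma\Z/2\to\gl KO$, and the M\"obius bundle generates $\pi_1KO$.

We view $e$ as a $C_2$-equivariant map $\Sigma^2\Z\to\pic(KU_2)$, with trivial action on the source.

\begin{lem}\label{lem:e}
If $e$ is nonzero on $\pi_1$, then $e_*\beta(\chi)\in\pi_0\pic(KU_2)^{hC_2}=\Pic(KO_2)$ is nonzero.
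\end{lem}

\begin{proof}
The map $e$ lifts to $\tau_{\geq2}\pic(KU_2)$, whose lowest homotopy group is $\pi_3=\pi_2KU_2=:\Z_2(1)$. Projecting to this group gives an equivariant map $\Sigma^2\Z\to\Sigma^3\Z_2(1)$. Such a map is determined by its restriction along the map from the sphere spectrum to $\Z$, whose cofibre is $2$-connective. It is therefore the cup product with a class in $H^1(C_2,\Z_2(1))$. This class detects the generator of $\pi_1KO_2$, so it is $\eta$. Since $\eta\cup\beta(\chi)\neq0$ by periodicity of the cohomology of $C_2$, the class $e_*\beta(\chi)$ is nonzero in $\pi_0(\tau_{\geq2}\pic(KU_2))^{hC_2}$. This group injects into $\Pic(KO_2)$, because
\[ \pi_1\pic(KU_2)^{hC_2}=(\pi_0KO_2)^\times\longrightarrow\pi_1(\tau_{\leq1}\pic(KU_2))^{hC_2}=\Z_2^\times \]
is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}(2)]
Let $u=\partial e$ and $C=(J,\chi,u)$. Then $2C=0$, and $C$ is split by $KO_2$ because $u$ becomes trivial there. Since $\Br(\one\mid KO_2)=\Z/8\{Q_1\}$, it is enough to show that $C\neq0$.

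Put $Z=\pic(KU_2)^{hC_2}$, with the action of $\psi$. The $C_2$-equivariant map $\pic(J)\to\pic(KU_2)^{h\Z}$ induces a map $\pic(J)^{hC_2}\to Z^{h\Z}$. By naturality of $\partial$, it sends $\delta(C)=u_*\beta(\chi)$ to $\partial(e_*\beta(\chi))\in\pi_{-1}Z^{h\Z}$. As $\psi$ acts trivially on $\pi_0Z=\Pic(KO_2)$, the map $\partial$ is injective on this group. So $\delta(C)\neq0$ by Lemma~\ref{lem:e}.
\end{proof}

\begin{remark}\label{rem:lift}
Theorem~\ref{thm:even}(2) fails for some other strict lifts of $1+\varepsilon$. Snaith's presentation of $KU$ \cite[\S6.5]{ell} gives a $\Z_2^\times$-equivariant map $\Sigma^2\Z_2(1)\to\gl KU_2$ which is an isomorphism on $\pi_2$. Precompose it with the Bockstein $\Sigma\Z\to\Sigma\Z/2\to\Sigma^2\Z_2(1)$ and take fixed points. This gives a map $\Sigma\Z\to\gl\one$ whose image $e$ over $KO_2$ is detected by $\eta$. Its boundary for the cover $\one\to\one_k$ is a strict unit $w$ of $\one$. The underlying unit of $w$ is $1$, since $\varphi-1$ is onto on $\pi_1\one_k$. However, $e_*\beta(\chi)$ remains nonzero in $\Pic(KO_k)$. The preceding proof, with $(KU_k,\varphi)$ in place of $(KU_2,\psi)$, then shows that $(KU_2,\chi,w)\neq0$ in $\Br(KO_2)$. Thus $uw$ is a strict lift of $1+\varepsilon$ whose cyclic algebra is not split by $KO_2$.
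\end{remark}

\end{document}
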